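# Closing the gap in robustness benchmarking of noisy quantum neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robustness benchmarks for quantum neural networks (QNNs) pair a certified bound with an attack, without a guarantee that the two meet. We show that hardware noise allows this gap to be closed in input space for every circuit with noisy angle encoding, and we determine the cost. Consider $d$ features, a fixed perturbation radius and margin accuracy $\varepsilon$, and put $L=\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$. For large $d$ and small $\varepsilon$, the optimal number of shots is $d^{(1+o(1))L}$ under dephasing and $d^{(2+o(1))L}$ under energy relaxation alone. Without noise it is at least $2^{\Omega(\sqrt d)}$. A non-adaptive protocol based on random masks attains both noisy exponents. Under dephasing, the whole benchmark can also run in time polynomial in $d$. Under relaxation alone, this is impossible unless the randomized exponential time hypothesis fails. All results are analytical.

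---

Small, deliberate changes to an input can mislead classical and quantum classifiers [1,2]. Zhang et al. [3] recently benchmarked this vulnerability on a 20-qubit superconducting processor. They compared a fidelity certificate [4] with a masked gradient attack and found an average gap of about $3\times10^{-3}$, measured as infidelity of the output qubit. They also argued, through a twirling approximation, that hardware noise attenuates gradients.

A small gap at the output does not show that an attack is close to optimal at the input. If the output states are diagonal, moving the prediction probability from $p$ to $1/2$ costs infidelity exactly $\frac12(\sqrt p-\sqrt{1-p})^2$. This equals the certificate of Ref. [4], however large the input perturbation was.

Other methods address parts of the problem. State-space verification [4–6] can be exact, but the exact algorithms take time polynomial in the Hilbert-space dimension. Abstract interpretation gives conservative bounds for a known circuit [7]. Noise yields one-sided certificates [8], notably through the equivalence between dephasing and randomized smoothing [9,10], and derivatives sharpen smoothing certificates [11]. Recent work treats the shot cost of gradient attacks [12] and certification under known-readout query access [13] (we could not consult the full text of the latter). The closest result to our upper bound is that of Lerch et al. [14]. They approximate a general circuit landscape uniformly on a cube of half-width $O(1/d)$, and at typical points of a cube of half-width $O(1/\sqrt d)$. The noise-based approximations of Refs. [15,16] also have average-case guarantees, which do not control an adversary.

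In this work, we give a benchmark whose certificate and attack provably agree to any prescribed accuracy. It learns the noisy classifier uniformly on a Euclidean ball of constant radius, and hence on cubes of half-width $O(1/\sqrt d)$. Matching lower bounds show that its exponent is asymptotically optimal and that noise is essential.

## Setup and framework

Let $\mathcal R_y$ denote conjugation by $e^{-iyZ/2}$. Let $\mathcal D_\mu$ be pure dephasing, which multiplies off-diagonal entries by $\mu=e^{-t/T_\phi}$. Let $\mathcal A_\eta$ be amplitude damping with survival probability $\eta=e^{-t/T_1}$. These maps commute, and a noisy encoding gate is

$$\mathcal G_y=\mathcal A_\eta\circ\mathcal D_\mu\circ\mathcal R_y,\qquad 0<\mu,\eta\le1 .$$

A QNN is any circuit in which each feature $x_j$ enters through one gate $\mathcal G_{x_j+\theta_j}$, as in the image classifier of Ref. [3]. All other operations are arbitrary input-independent channels, ideal or noisy. Width and depth are unrestricted. We distinguish three regimes: *dephasing* ($\mu<1$), *relaxation only* ($\mu=1$, $\eta<1$), and *noiseless* ($\mu=\eta=1$).

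Fix a sample $x$ and absorb the angles $x_j+\theta_j$ into the surrounding channels. The *margin* is

$$f(\delta)=2p(x+\delta)-1,$$

where $p$ is the probability of the correct label. A *shot* chooses any $y\in\mathbb R^d$ and returns $b=\pm1$ with mean $f(y)$. The protocol knows the noise parameters and nothing else about the circuit.

Write $|\cdot|$ for the Euclidean norm and $\mathbb B=\{|\delta|\le r\}$. A *threat set* is a nonempty compact set $K\subseteq\mathbb B$, for example a masked $\ell_\infty$ box. Its worst-case margin is $m(K)=\min_{\delta\in K}f(\delta)$.

## Robustness bound

**Definition 1 (Benchmark).** An $\varepsilon$-benchmark returns numbers $m_{\rm LB},m_{\rm UB}$ and an attack $\hat\delta\in K$. With probability at least $2/3$, they satisfy

$$m_{\rm LB}\le m(K)\le f(\hat\delta)\le m_{\rm UB}\le m_{\rm LB}+2\varepsilon .$$

**Definition 2 (Shot complexity).** $Q(d,\varepsilon)$ is the least number of shots with which a possibly adaptive protocol is an $\varepsilon$-benchmark on $K=\mathbb B$ for every QNN with the given noise.

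**Theorem 1.** Fix $r>0$, $\mu$ and $\eta$, and let $L(\varepsilon)=\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$.

(a) Under dephasing, the lower and upper limits of $\ln Q/\ln d$ as $d\to\infty$ both equal $(1+o(1))L(\varepsilon)$ as $\varepsilon\to0$.

(b) Under relaxation only, both equal $(2+o(1))L(\varepsilon)$.

(c) Without noise, $Q\ge2^{(1-o(1))r\sqrt d/\pi}$ as $d\to\infty$, for every $\varepsilon<1$.

The upper bounds follow from a non-asymptotic statement. Its parameters are a mask density $q$, a smoothness parameter $B$ and a variance bound $V$:

| Regime | $q$ | $B$ | $V$ |
|---|---|---|---|
| Dephasing | $r/\sqrt d$ | $16r^2/(1-\mu)$ | $e^{4r}d^{\ell/2}$ |
| Relaxation only | $r^2/d$ | $120r^2/(1-\eta)$ | $e^3d^{\ell}$ |

The degree $\ell$ is the least positive integer satisfying

$$\ell+1\ge4B,\qquad 2\left(\frac{eB}{\ell+1}\right)^{(\ell+1)/2}\le\frac\varepsilon3 .\tag{1}$$

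Thus $\ell$ is independent of $d$. For fixed $B$, taking logarithms gives $\ell=(2+o(1))L(\varepsilon)$.

**Theorem 2.** Let $d\ge4r^2$ and $0<\varepsilon,\beta<1$. In either noisy regime, a non-adaptive protocol using

$$\left\lceil\frac{36V}{\varepsilon^2}\right\rceil\left\lceil8d\ln\!\Big(1+\frac{6r\sqrt d}{\varepsilon}\Big)+8\ln\frac1\beta\right\rceil\tag{2}$$

shots returns a function $F$ with $\sup_{\mathbb B}|F-f|\le\varepsilon$, with probability at least $1-\beta$.

Take $\hat\delta$ to minimize $F$ on $K$, and report $F(\hat\delta)\mp\varepsilon$. One data set then gives an $\varepsilon$-benchmark for every threat set at once. The exponent of $d$ in Eq. (2) is $\ell/2+1$ or $\ell+1$, which proves the upper bounds in Theorem 1. The lower bounds are proved in Supplementary Section II.

The same data bracket the input-space robustness radius. Let $R_s$ be the infimum of $|\delta|$ over $\{\delta\in\mathbb B:f(\delta)\le s\}$, with $\inf\emptyset=\infty$. The true radius within $\mathbb B$ is $R_0$. Define $R_{\rm LB}$ and $R_{\rm UB}$ in the same way from $\{F\le\varepsilon\}$ and $\{F\le-\varepsilon\}$. Set inclusion gives

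$$R_{2\varepsilon}\le R_{\rm LB}\le R_0\le R_{\rm UB}\le R_{-2\varepsilon}.$$

The remaining uncertainty is therefore no larger than that caused by moving the decision threshold by $\pm2\varepsilon$.

## Adversarial robustness

In the twirled model of Ref. [3], noise multiplies $\langle\sigma_z\rangle$ by a positive constant, which leaves the decision boundary unchanged. Our proof uses a different effect. Noise at the encoding gates suppresses the order-$k$ interactions between features to at most $(eB/k)^{k/2}$ for large $k$, uniformly on $\mathbb B$ and for every circuit. No twirling is needed. This suppression is what makes a complete search for attacks possible.

Theorem 2 counts shots only, and its post-processing uses an exponentially large net. When computation is counted too, the two kinds of noise separate further.

**Theorem 3.**

(a) Fix $r$, $\varepsilon$ and $\mu<1$. If $K$ is $\mathbb B$ or a coordinate box inside it, there is an $\varepsilon$-benchmark with $O(d^{2\ell}\ln d)$ shots and total running time polynomial in $d$.

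(b) Fix $r>0$, $\mu=1$ and $\eta<1$. There is a constant $\varepsilon>0$ with the following property. A polynomial-time $\varepsilon$-benchmark on $\mathbb B$, with shots at unit cost, would give a randomized algorithm for 3-SAT on $n$ clauses running in time $\exp(\sqrt n\,\mathrm{polylog}\,n)$.

Dephasing acts as classical randomness in the angles, and it confines the variation of $f$ approximately to a few directions. Relaxation leaves a random subset of features coherent. That is enough to encode optimization over unentangled states. The proofs are in Supplementary Section III.

## Conclusion

For noisy angle encoding, the gap between a robustness certificate and an attack can be closed with polynomially many shots at each fixed margin accuracy. The optimal exponent differs by a factor of two between dephasing and relaxation alone, and no polynomial bound exists without noise.

These are worst-case scaling results. They assume independent, memoryless noise at the encoding gates. The constants are not optimized and grow quickly for weak noise, so we make no claim that the protocol is practical on present devices. The hard instances use ideal gates away from the encoding, and restricted architectures may be cheaper to benchmark. The optimal dependence on noise strength, and whether the optimal shot exponent is compatible with polynomial time, remain open.

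## Method

**Expansion adapted to a random mask**

Let $\nu$ give probability $1-q$ to the angle $0$ and $q/2$ to each of $\pm\pi/2$. In both regimes $q\le1/2$. The functions

$$\phi_0=1,\qquad\phi_1(y)=\frac{\sin y}{\sqrt q},\qquad\phi_2(y)=\frac{1-\cos y-q}{\sqrt{q(1-q)}}$$

are orthonormal under $\nu$ and span the same space as $1,\cos y,\sin y$. The circuit is linear in each gate. Hence, for every real $\delta$,

$$f(\delta)=\sum_{\alpha\in\{0,1,2\}^d}\hat f_\alpha\phi_\alpha(\delta),\qquad \phi_\alpha(\delta)=\prod_j\phi_{\alpha_j}(\delta_j),\qquad\hat f_\alpha=\mathbb E_{\nu^{\otimes d}}[f\phi_\alpha].$$

Let $|\alpha|$ count the nonzero entries of $\alpha$. Write $f^{=k}$ and $f^{\le\ell}$ for the corresponding partial sums.

Since $\sin^2y+(1-\cos y)^2\le y^2$, every $\delta\in\mathbb B$ satisfies

$$\sum_j\big[\phi_1(\delta_j)^2+\phi_2(\delta_j)^2\big]\le\kappa:=\frac{2(r^2+q^2d)}q,\qquad\sum_{|\alpha|=k}\phi_\alpha(\delta)^2\le\frac{\kappa^k}{k!}.\tag{3}$$

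Under dephasing, $\kappa=4r^2/q=4r\sqrt d$. Under relaxation only, $\kappa\le3d$.

**Lemma 1.** In either noisy regime, $\sup_{\mathbb B}|f-f^{\le\ell}|\le\varepsilon/3$.

The proof is in Supplementary Section I.

**Benchmarking algorithm**

The estimator is a version of the low-degree learning algorithm [17], with a sparse sampling distribution.

1. **Mask sampling.** For each shot, draw a fresh $y\sim\nu^{\otimes d}$ and record the outcome $b$.
2. **Reconstruction.** For each shot, form $b\Lambda(\delta,y)$, where $\Lambda(\delta,y)=\sum_{|\alpha|\le\ell}\phi_\alpha(\delta)\phi_\alpha(y)$.
3. **Aggregation.** Take a net of $\mathbb B$ with mesh $\varepsilon/(3\sqrt d)$ and at most $(1+6r\sqrt d/\varepsilon)^d$ points. Split the shots into groups of size $\lceil36V/\varepsilon^2\rceil$. At each net point, let $F$ be the median of the group means. Elsewhere, use the value at a nearest net point.

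**Proof of Theorem 2**

By orthonormality, $b\Lambda(\delta,y)$ has mean $f^{\le\ell}(\delta)$. By Eq. (3), its second moment is at most $\sum_{k\le\ell}\kappa^k/k!\le V$.

Chebyshev's inequality shows that a group mean errs by more than $\varepsilon/3$ with probability at most $1/4$. By Hoeffding's inequality, the median of $G$ groups does so with probability at most $e^{-G/8}$. The second factor in Eq. (2) makes this at most $\beta$ after a union bound over the net.

The parameter-shift rule [18] gives $|\partial_jf|\le1$, so moving to a nearest net point changes $f$ by at most $\varepsilon/3$. Lemma 1 accounts for the last $\varepsilon/3$. ∎

# Supplementary materials

## I. Noise-induced truncation

This section proves Lemma 1. It borrows two ideas from noisy quantum metrology [19]: simulating a channel by classical randomness, and optimizing its Kraus representation.

### A. Dephasing

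Comparing matrix entries gives

$$\mathcal D_\mu\circ\mathcal R_y=\mu\mathcal R_y+\frac{1-\mu}4\sum_{z\in\{0,\pm\pi/2,\pi\}}\mathcal R_z .$$

Let $h$ be the margin of the circuit with these dephasing channels removed, so $|h|\le1$. On the support of $\nu^{\otimes d}$ we have $f=P^{\otimes d}h$. Here the Markov operator $P$ keeps an angle with probability $\mu$ and otherwise replaces it by a uniform multiple of $\pi/2$.

Let $\nu'$ be the resulting law when the original angle has law $\nu$. Then $\nu'(0)\ge\mu/2$ and $\nu'(\pm\pi/2)\ge(1-\mu)/4$. For a function $g$ of one angle, put $\Delta=\sum_\pm[g(\pm\pi/2)-g(0)]^2$. Then

$$\operatorname{Var}_\nu(Pg)=\mu^2\operatorname{Var}_\nu g\le\frac{\mu^2q\Delta}2,$$

$$\operatorname{Var}_{\nu'}g=\sum_{z<z'}\nu'(z)\nu'(z')[g(z)-g(z')]^2\ge\frac{\mu(1-\mu)\Delta}8 .$$

So $P:L^2(\nu')\to L^2(\nu)$ fixes constants and maps mean-zero functions to mean-zero functions with norm at most $\varrho$, where $\varrho^2=4q/(1-\mu)$.

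Decompose $h=\sum_Sh_S$ orthogonally under $\nu'^{\otimes d}$, where $h_S$ depends only on the coordinates in $S$ and has mean zero in each [17]. Then $P^{\otimes d}h_S$ is the corresponding component of $f$, and its norm is at most $\varrho^{|S|}\|h_S\|$. Therefore

$$\sum_\alpha\varrho^{-2|\alpha|}\hat f_\alpha^2\le\|h\|^2\le1 .$$

Since $\varrho^2\kappa=B$, Cauchy–Schwarz and Eq. (3) give

$$|f(\delta)-f^{\le\ell}(\delta)|\le\Big(\sum_{k>\ell}\frac{B^k}{k!}\Big)^{1/2}\le\Big(\frac{eB}{\ell+1}\Big)^{(\ell+1)/2}\le\frac\varepsilon6 .\tag{S1}$$

The middle step uses $B^k\le(B/(\ell+1))^{\ell+1}(\ell+1)^k$ for $k>\ell$. ∎

### B. Relaxation only

Put $\gamma=1-\eta$. For complex $u,v$, define the linear map

$$\mathcal M_{u,v}(\rho)=\begin{pmatrix}\rho_{00}+\gamma\rho_{11}&\sqrt\eta\,u\rho_{01}\\ \sqrt\eta\,v\rho_{10}&\eta\rho_{11}\end{pmatrix}.$$

Then $\mathcal G_y=\mathcal M_{e^{-iy},e^{iy}}$.

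**Lemma 2.** With $\zeta=\max(|u-1|,|v-1|)$,

$$\|\mathcal M_{u,v}\|_\diamond\le1+2|u+v-2|+12\zeta^2/\gamma .$$

*Proof.* The map $\mathcal M_{1,1}$ is a channel, and $\|\mathcal M_{u,v}-\mathcal M_{1,1}\|_\diamond\le2\zeta$. This settles the case $\zeta\ge\gamma/6$.

Suppose $\zeta<\gamma/6$, and put $s=\eta(|v|^2-1)/\gamma$. Since $\big||v|^2-1\big|\le13\zeta/6$, we have $|s|<1/2$ and $\gamma s^2\le5\zeta^2/\gamma$. Define

$$A_0=\operatorname{diag}(1,\sqrt\eta\,v),\qquad A_1=\sqrt{\gamma(1-s)}\,|0\rangle\langle1|,$$

$$C_0=\operatorname{diag}(1,\sqrt\eta\,\bar u),\qquad C_1=\sqrt{\gamma/(1-s)}\,|0\rangle\langle1| .$$

Then

$$\mathcal M_{u,v}(\rho)=\sum_iA_i\rho C_i^\dagger+\eta(1-uv)\rho_{11}|1\rangle\langle1| .$$

By Cauchy–Schwarz, the first term has diamond norm at most $\|\sum A_i^\dagger A_i\|^{1/2}\|\sum C_i^\dagger C_i\|^{1/2}$. The choice of $s$ makes $\sum A_i^\dagger A_i=I$. Also $\sum C_i^\dagger C_i=\operatorname{diag}(1,c)$, where

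$$c=1+\eta(|u|^2+|v|^2-2)+\frac{\gamma s^2}{1-s}\le1+2|uv-1|+\frac{14\zeta^2}\gamma .$$

Here we used $|u|^2+|v|^2-2=(|u|-|v|)^2+2(|uv|-1)$.

Taking the square root and adding the second term gives $\|\mathcal M_{u,v}\|_\diamond\le1+2|uv-1|+7\zeta^2/\gamma$. Finally, $|uv-1|\le|u+v-2|+\zeta^2$. ∎

Fix $\delta\in\mathbb B$ and set $\Phi(z)=\sum_kz^kf^{=k}(\delta)$. This polynomial is obtained by applying, in each coordinate of $f$, the functional

$$g\mapsto\mathbb E_\nu g+z\,[g(\delta_j)-\mathbb E_\nu g].$$

Since $\mathbb E_\nu e^{\pm iy}=1-q$, the value $\Phi(z)$ is the output of the circuit whose $j$th encoding gate is replaced by $\mathcal M_{u_j,v_j}$, with

$$u_j-1=z(e^{-i\delta_j}-1)+(z-1)q,\qquad v_j-1=z(e^{i\delta_j}-1)+(z-1)q .$$

For $|z|=R\ge1$,

$$\zeta_j^2\le2R^2\delta_j^2+8R^2q^2,\qquad|u_j+v_j-2|\le R\delta_j^2+4Rq .$$

Because $q=r^2/d\le1/4$, the sums over $j$ are at most $4R^2r^2$ and $5Rr^2$. The diamond norm is submultiplicative, and all other gates are channels. Lemma 2 therefore gives

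$$|\Phi(z)|\le\exp\!\big(10Rr^2+48R^2r^2/\gamma\big)\le e^{BR^2/2}.$$

Cauchy's estimate yields $|f^{=k}(\delta)|\le R^{-k}e^{BR^2/2}$. Choose $R^2=(\ell+1)/B\ge4$ and sum over $k>\ell$. The total is at most $2(eB/(\ell+1))^{(\ell+1)/2}\le\varepsilon/3$. ∎

## II. Shot lower bounds

### A. Reduction to a hidden attack

Split the features into $k$ blocks $I_1,\dots,I_k$ of size $N$. Discarding fewer than $k$ features, we may assume $d=kN$.

For each $u\in\{\pm1\}^d$, we construct below a circuit producing a statistic in $[-1,1]$ with mean $H_u(y)$. It has three properties:

1. $H_u(0)=0$.
2. $H_u(ru/\sqrt d)\ge(c/\sqrt k)^k$ for all large $k$ and $d\ge d_0(k)$. The constant $c>0$ depends only on $r$ and the noise.
3. For uniform $u$, $\sup_y\mathbb E_uH_u(y)^2=O(d^{-ak/2})$ at fixed $k$. Here $a=1$ under dephasing and $a=2$ under relaxation only.

For small $\varepsilon\le1/8$, let $k$ be the largest integer with $(c/\sqrt k)^k\ge8\varepsilon$. Then $k=(2+o(1))L(\varepsilon)$.

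Randomizing the final output gives QNNs with margins $f_0\equiv2\varepsilon$ and $f_u=2\varepsilon-H_u/2$. The first has $m(\mathbb B)=2\varepsilon$, and the others have $m(\mathbb B)\le-2\varepsilon$. An $\varepsilon$-benchmark distinguishes them by testing whether $m_{\rm UB}>0$.

Since $|f_u|\le3/4$, the relative entropy of one shot at $y$ is at most

$$\frac{(f_0-f_u(y))^2}{1-f_u(y)^2}\le H_u(y)^2 .$$

Let $\mathsf P_0$ and $\mathsf P_u$ be the laws of the transcript of a $T$-shot protocol. Under $\mathsf P_0$, the queries are independent of $u$, even if they are chosen adaptively. Pinsker's inequality and the chain rule give

$$\frac29\le\mathbb E_uD(\mathsf P_0\|\mathsf P_u)\le T\sup_y\mathbb E_uH_u(y)^2 .$$

Hence $T=\Omega(d^{ak/2})$. This is the lower bound in Theorem 1(a,b), once the circuits are constructed.

### B. Dephasing

Put $\lambda=\mu\sqrt\eta$ and $\tau=N^{-1/2}$. Prepare qubit $j$ in $|+\rangle$, apply $\mathcal G_{y_j}$, and measure $X$ or $Y$ according to a fair coin. The outcomes $X_j$ and $Y_j$ have means $\lambda\cos y_j$ and $s_j=\lambda\sin y_j$.

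Let $S$ be the set of qubits measured in $X$. Let $E$ be the event $\sum_{j\in S}(X_j-\lambda)\ge-2\sqrt d$. The statistic is

$$\mathbf 1_E\prod_{i=1}^k\sin\Big(\tau\sum_{j\in I_i\setminus S}u_jY_j\Big).$$

The event $E$ suppresses the signal whenever a query shifts too many features. Given $S$, the factors are independent, so

$$H_u(y)=\mathbb E_S\Big[\Pr(E\mid S)\prod_ig_i\Big],\qquad g_i=\operatorname{Im}\prod_{j\in I_i\setminus S}(\cos\tau+\mathrm i\,u_js_j\sin\tau).$$

Property 1 is immediate.

For property 3, put $W=\sum_j(1-\cos y_j)$. Expanding $g_i$ in monomials of $u$ gives

$$\mathbb E_ug_i^2=\sum_{\substack{J\subseteq I_i\setminus S\\|J|\text{ odd}}}(\cos^2\tau)^{|I_i\setminus S|-|J|}\prod_{j\in J}s_j^2\sin^2\tau\le\sum_js_j^2\sin^2\tau\le\frac{2W}N .$$

The first inequality singles out one element of $J$ and uses $\cos^2\tau+s_j^2\sin^2\tau\le1$ for the others.

The variables $(X_j-\lambda)\mathbf 1_{j\in S}$ are independent and lie in an interval of length 2. Their sum has mean $-\lambda W/2$. Hoeffding's lemma with parameter $1/\sqrt d$, followed by Markov's inequality, gives $\Pr(E)\le\exp[5/2-\lambda W/(2\sqrt d)]$. By Jensen's inequality and independence of the blocks of $u$,

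$$\mathbb E_uH_u(y)^2\le e^{5/2-\lambda W/(2\sqrt d)}\Big(\frac{2W}N\Big)^k\le e^{5/2}\Big(\frac{4k^2}{e\lambda\sqrt d}\Big)^k .$$

The last step maximizes over $W\ge0$.

For property 2, take $y=ru/\sqrt d$ and let $d\to\infty$. Then $W\le r^2/2$, so Chebyshev's inequality gives $\Pr(E)\ge3/4-o(1)$. Also $u_js_j=\lambda\sin(r/\sqrt d)$, and $|I_i\setminus S|/N\to1/2$ in probability. Thus

$$g_i\to e^{-1/4}\sin\frac{\lambda r}{2\sqrt k}$$

in probability. For large $k$ this limit is at least a constant times $k^{-1/2}$. Bounded convergence gives property 2. ∎

### C. Relaxation only

Prepare $(\sqrt\eta\,|00\rangle+|11\rangle)/\sqrt{1+\eta}$, apply $\mathcal G_y$ to the first qubit, and measure parity. Even parity has probability $s=2\eta/(1+\eta)$ and leaves $(e^{-iy/2}|00\rangle+e^{iy/2}|11\rangle)/\sqrt2$. A fixed decoding maps this to

$$|\psi_y\rangle=\cos(y/2)|0\rangle+\sin(y/2)|1\rangle .$$

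On odd parity, prepare $|0\rangle$. Each feature therefore produces the qubit

$$\omega_{y_j}=s|\psi_{y_j}\rangle\langle\psi_{y_j}|+(1-s)|0\rangle\langle0| .\tag{S2}$$

Its excitation probability is $n_j=s\sin^2(y_j/2)$, and its off-diagonal entry is $(s/2)\sin y_j$.

On block $i$, let $|w_i\rangle=N^{-1/2}\sum_{j\in I_i}u_j|1_j\rangle$, where $|1_j\rangle$ has one excitation at position $j$. Measure the norm-one observable $|0^N\rangle\langle w_i|+|w_i\rangle\langle0^N|$, and multiply the $k$ outcomes. Then $H_u=\prod_ig_i$, with

$$g_i=\frac s{\sqrt N}\sum_{j\in I_i}u_j\sin y_j\prod_{l\in I_i\setminus\{j\}}(1-n_l).$$

Property 1 holds. Since $s^2\sin^2y_j\le4n_j$,

$$\mathbb E_ug_i^2\le\frac4N\sum_{j\in I_i}n_j\prod_{l\in I_i\setminus\{j\}}(1-n_l)\le\frac4N ,$$

because the sum is the probability of exactly one excitation. This gives property 3.

At $y=ru/\sqrt d$, each $g_i$ tends to $(sr/\sqrt k)\,e^{-sr^2/(4k)}$ as $d\to\infty$. This gives property 2. ∎

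### D. Noiseless circuits

Take $k=\lfloor d/N\rfloor$ blocks of size $N=\lceil\pi\sqrt d/r\rceil$. In each block, prepare a GHZ state, apply the encoding gates and measure $X^{\otimes N}$. This produces a bit that equals 1 with probability $\sin^2(\frac12\sum_{j\in I_i}y_j)$.

For nonzero $u\in\{0,1\}^k$, let the QNN output $-1$ exactly when the resulting string is $u$. Set $\delta_j=\pi/N$ on the blocks with $u_i=1$, and zero elsewhere. This perturbation has margin $-1$, and $|\delta|^2\le k\pi^2/N\le r^2$.

Compare with the QNN that always outputs $+1$, coupling the two executions of a protocol until their outputs first differ. At any query, the probabilities of the different strings sum to one. Averaged over $u$, the executions differ within $T$ shots with probability at most $T/(2^k-1)$. A benchmark needs this probability to be at least $1/3$. Since $k=(1-o(1))r\sqrt d/\pi$, Theorem 1(c) follows. ∎

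## III. Classical post-processing

### A. Polynomial time under dephasing

We use the Gaussian representation of dephasing [9] and the low-rank approach to tensor optimization [20,21].

Put $\sigma^2=2\ln(1/\mu)$, so that $r^2/\sigma^2\le B$. With $h$ as in Section I A,

$$f(\delta)=\mathbb E\,h(\delta+\xi),\qquad\xi\sim\mathcal N(0,\sigma^2I).$$

Let $c_\alpha$, for $\alpha\in\mathbb N^d$, be the coefficients of $h$ in the orthonormal Hermite basis of this Gaussian. Then $f(\delta)=\sum_\alpha c_\alpha(\delta/\sigma)^\alpha/\sqrt{\alpha!}$. By Parseval's identity, the Taylor tensors $T_k=\nabla^kf(0)/k!$ obey

$$\sum_kk!\,\sigma^{2k}\|T_k\|_F^2=\sum_\alpha c_\alpha^2\le1 .$$

Cauchy–Schwarz and Eq. (S1) give

$$\sum_kr^k\|T_k\|_F\le e^{B/2},\qquad\sum_{k>\ell}r^k\|T_k\|_F\le\varepsilon/6 .$$

*Measurement.* Any $g\in\operatorname{span}\{1,\cos,\sin\}$ satisfies

$$g'(0)=\tfrac12[g(\tfrac\pi2)-g(-\tfrac\pi2)],\qquad g''(0)=\tfrac12[g(\pi)-g(0)],\qquad g^{(k+2)}=-g^{(k)}\quad(k\ge1).$$

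Each partial derivative of $f$ at zero is therefore the mean of a $\pm1$ variable obtained from one randomly shifted shot. Estimate all derivatives of order at most $\ell$ to accuracy $\varepsilon e^{-r}d^{-\ell/2}/6$. By Hoeffding's inequality and a union bound, $O(d^{2\ell}\ln d)$ shots suffice.

The resulting symmetric tensors satisfy $\sum_{k\le\ell}r^k\|\hat T_k-T_k\|_F\le\varepsilon/6$. Hence $\hat F(\delta)=\sum_{k\le\ell}\langle\hat T_k,\delta^{\otimes k}\rangle$ is within $\varepsilon/3$ of $f$ on $\mathbb B$.

*Dimension reduction.* Flatten $kr^k\hat T_k$ into a $d\times d^{k-1}$ matrix, and concatenate these for $1\le k\le\ell$ into a matrix $M$. Then $\|M\|_F\le\Gamma:=2\ell e^{B/2}$. For $\delta\in\mathbb B$,

$$r\nabla\hat F(\delta)=M\bigoplus_{k=1}^\ell(\delta/r)^{\otimes(k-1)},$$

and the direct sum has norm at most $\sqrt\ell$. In particular, $\hat F$ is $(\Gamma\sqrt\ell/r)$-Lipschitz on $\mathbb B$.

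Let $\Pi$ project onto the left singular vectors of $M$ with singular value above $\varepsilon/(12\sqrt\ell)$. Its rank is at most $576\ell^3e^B/\varepsilon^2$, independently of $d$. Integrating the gradient along the segment from $\Pi\delta$ to $\delta$ gives

$$|\hat F(\delta)-\hat F(\Pi\delta)|\le\varepsilon/12 .$$

*Search.* Take a net of $\Pi\mathbb B$ with mesh $\vartheta=r\varepsilon/(12\Gamma\sqrt\ell)$. Its size is bounded independently of $d$. For each net point $v$, find $\delta_v\in K$ minimizing $|\Pi\delta-v|$. For the ball, $\delta_v=v$. For a box, this is a convex quadratic program. Return the $\delta_v$ with the smallest value of $\hat F$, and call it $\hat\delta$.

Let $\delta^*$ minimize $\hat F$ on $K$, and let $v$ be a net point nearest to $\Pi\delta^*$. Then $|\Pi\delta_v-\Pi\delta^*|\le2\vartheta$, so

$$\hat F(\hat\delta)\le\hat F(\delta^*)+\tfrac\varepsilon{12}+\tfrac\varepsilon6+\tfrac\varepsilon{12}.$$

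It follows that

$$\hat F(\hat\delta)-\tfrac{2\varepsilon}3\le m(K)\le f(\hat\delta)\le\hat F(\hat\delta)+\tfrac\varepsilon3 .$$

This interval has length $\varepsilon$, and the remaining allowance covers finite numerical precision. Every step takes time polynomial in $d$, which proves Theorem 3(a). ∎

### B. Hardness under relaxation only

For $0\preceq M\preceq I$ on $\mathbb C^N\otimes\mathbb C^N$, let $h(M)$ be the maximum of $\langle a\otimes b|M|a\otimes b\rangle$ over unit vectors $a,b$.

We use the two-prover protocol for 3-SAT and the soundness amplification of Harrow and Montanaro [22], in the following form. For every constant $c'>0$, a formula with $n$ clauses can be converted in time $\exp(\sqrt n\,\mathrm{polylog}\,n)$ into such a matrix $M$. If the formula is satisfiable, $h(M)\ge1/2$. Otherwise, $h(M)\le c'$.

Given $M$, take two blocks of $2N$ features and prepare the qubits of Eq. (S2). In each block, project onto the one-excitation subspace $\mathbb C^{2N}$. Then apply, as a filter, the contraction

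$$Je_j=e_j/\sqrt2,\qquad Je_{N+j}=\mathrm i\,e_j/\sqrt2\qquad(1\le j\le N).$$

If both blocks pass, accept according to the effect $M$. Otherwise reject. The two blocks yield a product of subnormalized states, so the acceptance probability satisfies $A(y)\le h(M)$.

The one-excitation part of a block is the matrix

$$\prod_l(1-n_l)\Big[vv^{\mathsf T}+\operatorname{diag}\Big(\frac{n_j}{1-n_j}-v_j^2\Big)\Big],\qquad v_j=\frac{s\sin y_j}{2(1-n_j)} .\tag{S3}$$

The diagonal term is nonnegative because each $\omega_{y_j}$ is positive semidefinite.

Put $r_0=\min(1,r/\sqrt2)$ and $c_0=sr_0/\pi$. For a unit vector $a\in\mathbb C^N$, let $w=(\operatorname{Re}a,\operatorname{Im}a)$, so that $Jw=a/\sqrt2$. As a function of $y_j$, the entry $v_j$ is continuous, odd, and at least $sy_j/\pi$ on $[0,1]$. We can therefore choose $|y_j|\le r_0|w_j|$ with $v_j=c_0w_j$.

For this choice, $\prod_l(1-n_l)\ge1-r_0^2/4\ge3/4$. The filtered block thus dominates $\frac38c_0^2|a\rangle\langle a|$. Making such a choice in both blocks uses a perturbation of norm at most $r$. With $c=(3c_0^2/8)^2$, we obtain

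$$c\,h(M)\le\max_{\mathbb B}A\le h(M).$$

Randomize the output to have margin $f=c/4-A$, and take $c'=c/8$. Satisfiable formulas give $m(\mathbb B)\le-c/4$, and unsatisfiable ones give $m(\mathbb B)\ge c/8$. A benchmark with $\varepsilon=c/8$ distinguishes the two cases.

By Eq. (S3), each shot can be simulated classically, to any inverse-polynomial accuracy, in time polynomial in $d=4N$. A polynomial-time benchmark would therefore decide 3-SAT in randomized time $\exp(\sqrt n\,\mathrm{polylog}\,n)$. This proves Theorem 3(b). ∎
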